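# Subelliptic estimates for quadratic operators by finite differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pravda-Starov's global subelliptic estimate for accretive quadratic operators with zero singular space, with the full exponent $2/(2k_0+1)$. The proof compares an upper and a lower bound for the distance between a function and one of its phase-space translates. It needs no semigroup estimate, FBI transform, multiplier construction, pseudodifferential calculus or interpolation theory, and it also covers overdetermined systems. A separate energy argument gives the accompanying Gelfand–Shilov smoothing estimates.

## 1. Introduction

Let $q$ be a complex quadratic form on $\mathbb R^n_x\times\mathbb R^n_\xi$, and let $A=q^w(x,D)$ be its Weyl quantization, where $D=-i\partial_x$. The Hamilton map $F$ of $q$ is defined by $q(X,Y)=\sigma(X,FY)$. Here $q(\cdot,\cdot)$ is the polarization of $q$ and $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. Put
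$$P=1+x^2+D^2=\langle(x,D)\rangle^2 .$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^n)$, and $\mathcal S$ for the Schwartz space.

**Theorem 1.** *Assume that $\operatorname{Re}q\ge0$ and that, for some integer $k\ge0$,*
$$\bigcap_{p=0}^{k}\operatorname{Ker}\big[\operatorname{Re}F\,(\operatorname{Im}F)^p\big]\cap\mathbb R^{2n}=\{0\}.\tag{1}$$
*Let $\delta=1/(2k+1)$. Then there is $C>0$ such that*
$$\|P^{\delta}u\|\le C\big(\|Au\|+\|u\|\big),\qquad u\in\mathcal S .$$

For the smallest admissible $k$, usually denoted $k_0$, this is exactly [HPV18, Theorem 1.1].

### Previous proofs

I know of four proofs.

1. Pravda-Starov [PS11] first proved the theorem, by an intricate construction of a bounded multiplier on phase space, combined with the Wick calculus. He extended the construction to systems in [PS12].
2. Hitrik, Pravda-Starov and Viola [HPV18] treat $e^{-tA}$ as a Fourier integral operator on the FBI side and estimate the solution of a Hamilton–Jacobi equation. They return to $A$ through Toeplitz and pseudodifferential operators.
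3. The same authors [HPV17] gave what seems to be the most elementary proof so far. They build a time-dependent Lyapunov functional with recursively chosen coefficients, following Hérau and Arnold–Erb. They deduce short-time bounds for derivatives of $e^{-tA}$ and conclude by interpolation theory.
4. Alphonse and Bernier [AB23] determine the polar decomposition of $e^{-tA}$ through Fourier integral operators, estimate its selfadjoint factor, and again use interpolation.

The last two papers also prove finer, direction-dependent estimates, and [AB23] allows any singular space. Those refinements are not considered here.

### What is new

The statements in this paper are known. The contribution is the proof of Theorem 1, which is contained in Sections 2 and 3.

Proofs 2–4 each require a sharp lower bound for a time-dependent quadratic form, a smoothing estimate for the semigroup, and a passage from the semigroup back to its generator. The present proof has none of these steps, and it has no multiplier. Its only tools are the Hermite basis and the explicit formula for a phase-space translation. Hypothesis (1) is used once, to select a single iterated commutator. The exponent then comes from the matrix expansion $e^{tH}-1=tH+O(t^2)$.

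Section 4 shows that the same proof gives the theorem of [PS12] on systems. Section 5, which is not needed for Theorem 1, gives a direct proof of the second theorem of [HPV18], on smoothing.

Estimating finite differences along compositions of flows is an idea of Hörmander [H67, §4]. For kinetic equations it is known to give the sharp exponent in a Besov norm; see [AAMN24, N26]. Here I apply it to phase-space translations. A Littlewood–Paley decomposition with respect to $P$ then gives the $L^2$ estimate without loss.

Throughout, $c$ and $C$ denote positive constants depending only on $q$ and $k$.

## 2. Elementary facts

### Linear forms

Let $V$ be the space of real linear forms $m=a\cdot x+b\cdot\xi$, with the Euclidean norm $|m|$. We identify $m$ with the symmetric operator $a\cdot x+b\cdot D$ on $\mathcal S$. For $\ell,m\in V$, the commutator $[\ell,m]$ is a purely imaginary scalar of modulus at most $|\ell||m|$, and $[\ell^2,m]=2[\ell,m]\ell$.

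The Weyl quantization of the square of a linear form is the square of the corresponding operator. Diagonalizing $\operatorname{Re}q\ge0$ and $\operatorname{Im}q$ separately therefore gives
$$A=\sum_jL_j^2+iB,\qquad L_j\in V,$$
where $B=(\operatorname{Im}q)^w$ is a real linear combination of squares of elements of $V$. Define a linear map
$$H:V\to V,\qquad Hm=i[B,m].$$
On symbols, $Hm=\{\operatorname{Im}q,m\}=2\,m\circ\operatorname{Im}F$. The real kernel of $\operatorname{Re}F$ is the common zero set of the forms $L_j$. So (1) says that the forms $H^pL_j$ with $p\le k$ have no common zero other than $0$. Equivalently,
$$V=\operatorname{span}\{H^pL_j:\ 0\le p\le k,\ \text{all }j\}.\tag{2}$$

### Phase-space translations

For $m=a\cdot x+b\cdot D$, the unitary operator $W(m)=e^{im}$ is
$$W(m)v(x)=e^{ia\cdot(x+b/2)}v(x+b).$$
This formula gives
$$W(\ell+m)=e^{[\ell,m]/2}\,W(\ell)W(m),\qquad[\ell,W(m)]=i[\ell,m]\,W(m).\tag{3}$$
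We also have, on $\mathcal S$, the usual covariance relation
$$\frac d{ds}W(m_s)=i[B,W(m_s)],\qquad m_s=e^{sH}m.\tag{4}$$
To check it, write $W=W(m_s)$. Differentiating the explicit formula gives $\dot W=\frac i2(\dot m_sW+W\dot m_s)$. By (3),
$$[\ell^2,W]=i[\ell,m_s](\ell W+W\ell)=\tfrac i2\big([\ell^2,m_s]W+W[\ell^2,m_s]\big).$$
By linearity, the outer equality holds with $iB$ in place of $\ell^2$. Since $[iB,m_s]=\dot m_s$, this proves (4).

Finally, Taylor's formula for $s\mapsto e^{ism}v$ gives
$$\|mv\|-\tfrac12\|m^2v\|\le\|W(m)v-v\|\le\|mv\|,\qquad v\in\mathcal S.\tag{5}$$

### Hermite functions

The space $L^2$ is the orthogonal sum of the finite-dimensional eigenspaces $\mathcal H_\mu\subset\mathcal S$ of $P$, where $\mu=n+1,n+3,\dots$. In particular $P\ge2$. Set $\mathcal H_\mu=\{0\}$ for other $\mu$. The ladder operators $x_j\mp iD_j$ map $\mathcal H_\mu$ to $\mathcal H_{\mu\pm2}$ with norm at most $\sqrt\mu$. Expressing $m$ and $A$ in terms of them, we get
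$$\|mv\|\le C|m|\,\|P^{1/2}v\|,\qquad\|m^2v\|\le C|m|^2\|Pv\|,\tag{6}$$
and
$$A=A_{-4}+A_0+A_4,\quad\text{where }A_\nu:\mathcal H_\mu\to\mathcal H_{\mu+\nu}\text{ has norm at most }C\mu.\tag{7}$$

## 3. Proof of Theorem 1

### Step 1. One finite difference

For $v\in\mathcal S$ with $\|v\|=1$, put
$$E=1+\|Av\|,\qquad d(m)=\|W(m)v-v\|.$$
Note that
$$\sum_j\|L_jv\|^2=\operatorname{Re}(Av,v)\le E.\tag{8}$$

**Lemma 2.** *If $0<t\le1$ and $|m|\le\sqrt t$, then*
$$d(e^{tH}m-m)\le2d(m)+C\sqrt{tE}.$$

*Proof.* For $\ell\in V$, (3) gives $\|L_jW(\ell)v\|\le\|L_jv\|+C|\ell|$. Since $iB=A-\sum_jL_j^2$, it follows from (8) that
$$|(Bv,W(\ell)v)|\le\|Av\|+\sum_j\|L_jv\|\,\|L_jW(\ell)v\|\le C(1+|\ell|)E.$$
Let $m_s=e^{sH}m$ for $0\le s\le t$, so that $|m_s|\le C\sqrt t$. By (4),
$$\Big|\frac d{ds}(W(m_s)v,v)\Big|=\big|(W(m_s)v,Bv)-(Bv,W(-m_s)v)\big|\le CE.$$
Since $d(m_s)^2=2-2\operatorname{Re}(W(m_s)v,v)$, integration gives $d(m_t)^2\le d(m)^2+CtE$. Hence $d(m_t)\le d(m)+C\sqrt{tE}$.

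By (3), $W(m_t-m)=e^{i\theta}W(m)^{-1}W(m_t)$ with $\theta$ real and $|\theta|\le Ct$. Therefore
$$d(m_t-m)\le\|W(m_t)v-W(m)v\|+Ct\le d(m_t)+d(m)+Ct.$$
The lemma follows because $t\le\sqrt{tE}$. ∎

### Step 2. One dyadic shell

**Lemma 3.** *If $\lambda\ge1$ and $v\in\bigoplus_{\lambda\le\mu\le2\lambda}\mathcal H_\mu$, then*
$$\lambda^\delta\|v\|\le C(\|Av\|+\|v\|).$$

*Proof.* Normalize $\|v\|=1$ and put $t=\lambda^{-\delta}$, so that $t^{k+1/2}=\lambda^{-1/2}$. We must bound $tE$ from below. Since $P\ge2$,
$$\sum_j\big(\|x_jv\|^2+\|D_jv\|^2\big)=(Pv,v)-1\ge\lambda/2.$$
By (2), each of $x_1,\dots,x_n,D_1,\dots,D_n$ is a fixed linear combination of the $H^pL_j$. So there are $p\le k$ and $j$ such that
$$\|(H^pL_j)v\|\ge c\,\lambda^{1/2}.\tag{9}$$
For a constant $\varepsilon\in(0,1]$ to be fixed below, define
$$m_r=\varepsilon\,t^{k-p+1/2}\,(e^{tH}-1)^rL_j,\qquad0\le r\le p.$$
If $\varepsilon$ is small enough, depending only on $q$ and $k$, then $|m_r|\le\sqrt t$ for all $r$. We estimate $d(m_p)$ from both sides, with constants independent of $\varepsilon$.

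By (5) and (8), $d(m_0)\le\|m_0v\|\le\sqrt{tE}$. Applying Lemma 2 $p$ times gives
$$d(m_p)\le C\sqrt{tE}.$$

On the other hand, $e^{tH}-1=tH+O(t^2)$, so
$$m_p=\varepsilon\lambda^{-1/2}(H^pL_j+\ell),\qquad\ell\in V,\quad|\ell|\le Ct.$$
By (5), (6) and (9),
$$d(m_p)\ge\|m_pv\|-\tfrac12\|m_p^2v\|\ge\varepsilon(c-Ct-C\varepsilon).$$
Fix $\varepsilon$ so small that also $C\varepsilon\le c/2$. Since $t\le\sqrt{tE}$, the two bounds give $\varepsilon c/2\le C\sqrt{tE}$, as required. ∎

### Step 3. Summation over the shells

Fix a real $\chi\in C_c^\infty((0,\log2))$ with $\int\chi^2=1$, and set $\Pi_s=\chi(\log P-s)$ for $s\in\mathbb R$. Then
$$\int_{\mathbb R}\|\Pi_sf\|^2\,ds=\|f\|^2,\qquad f\in L^2.$$
Write $u=\sum_\mu u_\mu$ with $u_\mu\in\mathcal H_\mu$. By (7), for $\nu\in\{-4,0,4\}$,
$$[A_\nu,\Pi_s]u=\sum_\mu\big(\chi(\log\mu-s)-\chi(\log(\mu+\nu)-s)\big)A_\nu u_\mu .$$
This sum is orthogonal, and it runs over those $\mu$ for which both $\mu$ and $\mu+\nu$ are eigenvalues. The coefficient of $A_\nu u_\mu$ has $L^2(ds)$ norm at most
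$$\|\chi'\|_{L^2}\,|\log\mu-\log(\mu+\nu)|\le C/\mu,$$
while $\|A_\nu u_\mu\|\le C\mu\|u_\mu\|$. Hence
$$\int\|[A,\Pi_s]u\|^2\,ds\le C\|u\|^2 .$$
We have $\Pi_su=0$ for $s<0$. For $s\ge0$, Lemma 3 applies to $\Pi_su$ with $\lambda=e^s$. Therefore
$$\begin{aligned}
\|P^\delta u\|^2=\int\|P^\delta\Pi_su\|^2\,ds
&\le C\int\big(\|\Pi_sAu\|^2+\|[A,\Pi_s]u\|^2+\|\Pi_su\|^2\big)\,ds\\
&\le C\big(\|Au\|^2+\|u\|^2\big).
\end{aligned}$$
This proves Theorem 1. ∎

## 4. What the same proof also gives

**The maximal domain.** Each $\Pi_s$ is a finite-rank operator, continuous from $\mathcal S'$ to $\mathcal S$. So Step 3 applies unchanged to every $u\in L^2$ with $Au\in L^2$.

**Uniformity along the imaginary axis.** Replacing $B$ by $B-\tau$ with $\tau\in\mathbb R$ changes neither the symmetry of $B$ nor any commutator. Hence
$$\|P^\delta u\|\le C\big(\|(A-i\tau)u\|+\|u\|\big)$$
with $C$ independent of $\tau$. This is the resolvent estimate at the end of [HPV18, §3].

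**Overdetermined systems.** Let $q_1,\dots,q_J$ have nonnegative real parts and Hamilton maps $F_1,\dots,F_J$. Assume that the real kernels of all the products
$$\operatorname{Re}F_{a_0}\operatorname{Im}F_{a_1}\cdots\operatorname{Im}F_{a_p},\qquad0\le p\le k,$$
have zero intersection. Then
$$\|P^\delta u\|\le C\Big(\sum_a\|q_a^wu\|+\|u\|\Big).$$
This is the main theorem of [PS12], which is stated there with the Weyl quantization of $\langle(x,\xi)\rangle^{2\delta}$ in place of $P^\delta$.

To prove it, define $L_{a,j}$ and $H_a$ from $q_a$ as in Section 2, and put $E=1+\sum_a\|q_a^wv\|$. Lemma 2 holds for each $H_a$, since its proof does not use (2). The hypothesis says that the forms $H_{a_p}\cdots H_{a_1}L_{a_0,j}$ span $V$. In Lemma 3, choose one of these forms that satisfies (9), and take
$$m_r=\varepsilon\,t^{k-p+1/2}(e^{tH_{a_r}}-1)\cdots(e^{tH_{a_1}}-1)L_{a_0,j}.$$
The rest of Step 2 is unchanged. In Step 3, apply the commutator bound to each $q_a^w$.

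## 5. The smoothing estimates

This section is independent of Sections 3 and 4. It quotes one qualitative fact, valid whenever $\operatorname{Re}q\ge0$ [H95, pp. 425–426 and Theorem 4.2]: the operator $-A$ with its maximal domain generates a contraction semigroup on $L^2$, and for $u_0\in\mathcal S$ the map $s\mapsto u(s)=e^{-sA}u_0$ is continuous from $[0,\infty)$ to $\mathcal S$. Since $u(s)=u_0-\int_0^sAu$, this map is also $C^1$ with values in $\mathcal S$.

**Theorem 4.** *Under the hypotheses of Theorem 1, there is $C>0$ such that for all $0<t\le1$, all $N\ge0$ and all unit vectors $\ell_1,\dots,\ell_N\in V$,*
$$\|\ell_1\cdots\ell_N\,e^{-tA}\|_{L^2\to L^2}\le C^N\sqrt{N!}\;t^{-(k+1/2)N}.$$

For small $t$, this bound is contained in [AB23]. We prove it by commuting the equation with time-dependent first-order operators, a device used for kinetic equations in, for example, [CXX23]. These operators come from a classical construction in linear control theory (compare [T92]), which we include.

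**Lemma 5.** *For $|\ell|=1$ and $0<t\le1$, there is a smooth path $m:[0,t]\to V$ with $m(0)=0$, $m(t)=\ell$ and $|m|\le Ct^{-k}$, such that*
$$g:=\dot m+[A,m]=\sum_jc_j(s)L_j,\qquad c_j(s)\in\mathbb C,\quad|c_j|\le Ct^{-k-1}.$$

*Proof.* Let $V_0=\operatorname{span}\{L_j\}$. By (2), there are linear maps $K_p:V\to V_0$ with $\sum_{p=0}^kH^pK_p=\mathrm{Id}$. Fix a smooth real function $\rho$ equal to $0$ near $0$ and to $1$ near $1$. Put
$$z(s)=\rho(s/t)e^{(t-s)H}\ell,\qquad f=(\partial_s+H)z=t^{-1}\rho'(s/t)e^{(t-s)H}\ell,$$
$$m=z-\sum_{p=1}^k\sum_{r=0}^{p-1}H^{p-1-r}(-\partial_s)^rK_pf.$$
The function $f$ vanishes near $0$ and $t$, and $|\partial_s^rf|\le Ct^{-r-1}$ for $r\le k$. This gives the endpoint values of $m$ and the bound on $|m|$. Applying $\partial_s+H$ makes the inner sum telescope:
$$\dot m+Hm=f-\sum_{p=0}^k\big(H^p-(-\partial_s)^p\big)K_pf=\sum_{p=0}^k(-\partial_s)^pK_pf.$$
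The right side lies in $V_0$ and has norm at most $Ct^{-k-1}$. The lemma follows since $[A,m]=Hm+2\sum_j[L_j,m]L_j$. ∎

*Proof of Theorem 4.* By density it suffices to consider $u_0\in\mathcal S$ with $\|u_0\|=1$. Let $m_a$ and $g_a$ be given by Lemma 5 for $\ell_a$. Choose $\gamma=Ct^{-k-1}$ so that $\sum_j|c_j|^2\le\gamma^2$ and $|[m_a,g_b]|\le\gamma^2$ for all such paths. We prove by induction on $N$ that $w=m_1\cdots m_Nu$ satisfies
$$\|w(s)\|^2\le Y_N(s):=N!\,(3\gamma^2s)^N,\qquad0\le s\le t.$$
At $s=t$ this is the theorem. For $N=0$ it is the contraction property.

Let $N\ge1$. Write $w_b$ for $w$ with the factor $m_b$ omitted, and $w_{ab}$ for $w$ with $m_a$ and $m_b$ omitted. We have $[\partial_s+A,m_b]=g_b$. Moving each $g_b$ to the left gives
$$(\partial_s+A)w=\sum_bg_bw_b+\sum_{a<b}[m_a,g_b]\,w_{ab},\qquad w(0)=0.$$
Put $R=\sum_j\|L_jw\|^2=\operatorname{Re}(Aw,w)$. Then $|(g_bw_b,w)|\le\gamma\sqrt R\,\|w_b\|$. By the induction hypothesis,
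$$\begin{aligned}
\frac d{ds}\|w\|^2&\le-2R+2N\gamma\sqrt{RY_{N-1}}+N(N-1)\gamma^2\sqrt{Y_{N-2}}\,\|w\|\\
&\le\tfrac12N^2\gamma^2Y_{N-1}+N(N-1)\gamma^2\sqrt{Y_{N-2}}\,\|w\|,
\end{aligned}$$
where the terms containing $Y_{N-2}$ are absent if $N=1$. Direct integration gives
$$\tfrac12N^2\gamma^2\int_0^sY_{N-1}=\tfrac16Y_N(s),\qquad N(N-1)\gamma^2\int_0^s\sqrt{Y_{N-2}}\le\tfrac23\sqrt{Y_N(s)}.$$
So $M=\max_{[0,s]}\|w\|$ satisfies $M^2\le\frac16Y_N(s)+\frac23M\sqrt{Y_N(s)}$. This forces $M^2\le Y_N(s)$. ∎

Both estimates of [HPV18, Theorem 1.2] follow. First, $(x^2+D^2)^N$ is a sum of $(2n)^N$ products of $2N$ unit vectors of $V$, and $\sqrt{(2N)!}\le2^NN!$. Hence
$$\|(x^2+D^2)^Ne^{-tA}\|_{L^2\to L^2}\le C^NN!\;t^{-(2k+1)N},\qquad 0<t\le 1.$$
Second, fix an integer $r>n/2$. Apply the Sobolev inequality $\|f\|_{L^\infty}\le C_r\sum_{|\kappa|\le r}\|D^\kappa f\|$ to $f=x^\alpha\partial^\beta e^{-tA}u_0$, and use
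$$(|\alpha|+|\beta|+r)!\le(2n+1)^{|\alpha|+|\beta|+r}\,\alpha!\,\beta!\,r!.$$
For $u_0\in L^2$ and $0<t\le1$, Theorem 4 then gives
$$\|x^\alpha\partial^\beta e^{-tA}u_0\|_{L^\infty}\le C_r^{1+|\alpha|+|\beta|}\sqrt{\alpha!\,\beta!}\;t^{-(k+1/2)(|\alpha|+|\beta|+r)}\|u_0\|.$$
This implies the bound in [HPV18], which has $r+2n$ in place of $r$ in the exponent of $t$.
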